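\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Uq}{\mathcal{U}_q(\mathfrak{sl}_2)}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\hPhi}{\hat{\Phi}}
\newcommand{\hpi}{\hat{\pi}}
\newcommand{\hio}{\hat{\iota}}
\newcommand{\col}{\mathrm{col}}
\DeclareMathOperator{\cab}{cab}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\pagestyle{plain}
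\title{A short proof of invariance for the Lie theoretic coloured Jones functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stroppel and Sussan categorified the coloured Reshetikhin-Turaev invariant of oriented framed tangles by means of category $\cO$. We give a short proof of their theorem in which no projector is moved. A degree estimate shows that the interior Jones-Wenzl projectors can be erased from any diagram without closed components, and this covers all Reidemeister moves at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Khovanov's categorification of the Jones polynomial \cite{Kh} has a counterpart in Lie theory. It was proposed by Bernstein, Frenkel and Khovanov \cite{BFK} and established by Stroppel \cite{St1}, and it attaches to a tangle a functor between derived categories of graded blocks of category $\cO$. These blocks categorify the tensor powers of the two-dimensional representation of $\Uq$. Tensor products of arbitrary irreducible representations were categorified in \cite{FKS}, and the Jones-Wenzl projectors in \cite{FSS}.

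Stroppel and Sussan \cite{SS} combined these constructions. They cut a coloured tangle diagram $D$ into elementary slices, pass to the cable $\cab(D)$, and put a categorified projector at every cut. This gives a functor $\hPhi_{\col}(D)$. With $\gamma$ a signed count of crossings, their main result is the following.

\begin{THEOREM}[{\cite[Theorem 1]{SS}}]\label{main}
If the diagrams $D_1$ and $D_2$ represent the same oriented, framed, coloured tangle, then there is an isomorphism of functors
\[
\hPhi_{\col}(D_1)\langle 3\gamma(\cab(D_1))\rangle\cong\hPhi_{\col}(D_2)\langle 3\gamma(\cab(D_2))\rangle .
\]
On Grothendieck groups this functor induces the Reshetikhin-Turaev intertwiner of the tangle.
\end{THEOREM}

The proof in \cite{SS} transports the projectors to the boundary of the diagram. Each kind of step needs its own argument. Passing a crossing rests on an analysis of Arkhipov's semiregular bimodule and of the stratified structure on Harish-Chandra bimodules, with the inverse crossing treated separately. Passing a cup or a cap uses minimal projective resolutions of simple objects. Further statements govern height moves and the absorption of projectors.

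We replace all of this by one vanishing argument. It shows that for a diagram $D$ \emph{without closed components} only the inclusion at the bottom and the projection at the top matter:
\begin{equation}\label{cabling}
\hPhi_{\col}(D)\cong\hpi_{\be}\,\hPhi(\cab(D))\,\hio_{\bd}.
\end{equation}
Here $\hPhi$ is the uncoloured invariant. No Reidemeister move involves a closed component, so invariance follows. There are two steps in the proof of \eqref{cabling}. First, a projector may be erased from a composite of functors if every nonempty product of turnbacks, put in its place, makes the composite vanish. This needs only the positivity of the grading. Second, the composite does vanish, because a turnback on the cable of an arc can be pulled to the boundary. Like \cite{SS}, we take as given the graded categories and the uncoloured invariant. We use no result proved in \cite{SS} or \cite{FSS}.

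Both steps have ancestors in Bar-Natan's setting \cite{BN}. Arguing by the vanishing of turnbacks is classical for Jones-Wenzl projectors \cite{KL}. Its categorical form is due to Cooper and Krushkal \cite{CK} and was developed by Hogancamp \cite{Ho}; their proof of invariance is the closest to ours that we know. The idea of iterating a braid comes from Rozansky's construction of the projector as an infinite twist \cite{Ro}, generalised by Cautis \cite{Ca}. In these works the projector is first built as an infinite complex, by a recursion or as a limit, and is then slid along the strands. To deduce Theorem~\ref{main} from them one would in addition have to compare the functors with the Lie theoretic ones. Our argument needs no model for the projector, no limit of complexes, no slide move and no comparison. A different approach to coloured invariants, without cabling, is due to Webster \cite{We}.

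\subsection*{Overview of the paper}
Sections~\ref{sec:rep}, \ref{sec:cat} and \ref{sec:unc} fix notation and state the known results that we use. The proof of \eqref{cabling} is in Section~\ref{sec:erase}, and Theorem~\ref{main} is deduced in Section~\ref{sec:main}. Section~\ref{sec:ex} contains two small examples.

\section{Representation theory of $\Uq$}\label{sec:rep}

\subsection{Jones-Wenzl projectors}
We work over $\mC((q))$ with the conventions of \cite{SS}. Let $V_m$ be the irreducible module of type I and dimension $m+1$. For $\bd=(d_1,\dots,d_r)$ with sum $n=|\bd|$, put $V_{\bd}=V_{d_1}\otimes\dots\otimes V_{d_r}$. Divide $1,\dots,n$ into consecutive \emph{groups} of sizes $d_1,\dots,d_r$, and set
\[
I(\bd)=\{\,i \mid i\text{ and }i+1\text{ lie in the same group}\,\}.
\]
Let $\cup_i$ and $\cap_i$ be the cup and cap intertwiners at the positions $i,i+1$ of $V_1^{\otimes n}$, so that a circle has the value $-q-q^{-1}$. We call $C_i=\cup_i\cap_i$, and also its diagram, a \emph{turnback}. The inclusion $\iota_{\bd}\colon V_{\bd}\to V_1^{\otimes n}$ and the projection $\pi_{\bd}\colon V_1^{\otimes n}\to V_{\bd}$ satisfy $\pi_{\bd}\iota_{\bd}=1$, and $p_{\bd}=\iota_{\bd}\pi_{\bd}$ is a tensor product of Jones-Wenzl projectors. Thus (see \cite{KL})
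\begin{equation}\label{JW}
p_{\bd}C_i=0\quad\text{for } i\in I(\bd),\qquad \im p_{\bd}=\bigcap_{i\in I(\bd)}\ker C_i .
\end{equation}

\subsection{Tangles and the Reshetikhin-Turaev invariant}\label{sec:tangles}
A \emph{diagram} is a stack of \emph{slices}, read from bottom to top. A slice consists of vertical strands and at most one cup, cap or crossing. Framings are blackboard framings. Two diagrams of the same oriented framed tangle are related by a finite sequence of the following moves \cite{FY,RT}:
\begin{enumerate}[(i)]
\item inserting or deleting a slice of vertical strands;
\item exchanging the heights of two cups, caps or crossings which lie side by side;
\item straightening a zigzag, or passing a strand across a cup or a cap;
\item the second and third Reidemeister moves;
\item cancelling two consecutive curls of opposite signs.
\end{enumerate}
Orientations, colours and additional vertical strands are arbitrary. We use only one feature of this list: each move replaces a run of consecutive slices by another diagram of the same framed tangle, \emph{and this tangle has no closed component}.

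An uncoloured diagram $S$ defines an intertwiner $\Phi(S)$. Cups and caps give $\cup_i$ and $\cap_i$. The crossing whose overpass goes from lower left to upper right gives $\Pi_i=-q^{-1}C_i-q^{-2}$, and the other crossing gives $\Omega_i=\Pi_i^{-1}$. For oriented $S$, consider the crossings whose strands both point up or both point down. Then $\gamma(S)$ is the number of these of type $\Pi$ minus the number of type $\Omega$.

The cable $\cab(D)$ of an oriented coloured diagram has $m$ parallel copies of each strand of colour $m$. Diagrams of the same oriented framed coloured tangle have isotopic oriented cables. For a slice $E$ from $\bd$ to $\be$ put $\Phi_{\col}(E)=\pi_{\be}\Phi(\cab(E))\iota_{\bd}$, and extend $\Phi_{\col}$ to diagrams by composition. The Reshetikhin-Turaev intertwiner \cite{RT}, normalised as in \cite{SS}, is
\begin{equation}\label{RT}
q^{3\gamma(\cab(D))}\,\Phi_{\col}(D).
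\end{equation}

\section{Categorification of tensor products}\label{sec:cat}

\subsection{Derived categories}
All our algebras $B$ are finite-dimensional over $\mC$ and non-negatively graded, with $B_0$ semisimple. Modules are finite-dimensional graded right modules. We write $\langle1\rangle$ for the shift which raises internal degrees by one, and $[1]$ for the usual translation of complexes. The \emph{order} $\ord X$ of a complex is the infimum of the internal degrees occurring in $H^*(X)$. In particular, $\ord X=\infty$ means that $X\cong 0$.

The category $D^\triangledown(B)$ consists of the objects $X$ of the bounded above derived category with $\ord H^j(X)\to\infty$ as $j\to-\infty$. These are the Euler finite complexes of \cite{SS}. Such an $X$ has $\ord X>-\infty$, and by \cite[Section 4]{AS} it has a bounded above projective resolution $P$ with
\begin{equation}\label{res}
\ord P^j\geq\ord X\quad\text{for all } j,\qquad \ord P^j\to\infty\quad\text{as } j\to-\infty .
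\end{equation}
Its class $[X]=\sum_j(-1)^j[H^j(X)]$ lies in the completed Grothendieck group $K(B)$. This is the $\mC((q))$-vector space with basis the simple modules in degree zero, where $q$ acts as $\langle1\rangle$.

Call a functor \emph{admissible} if it is a composite of functors $-\otimes^{\mL}M$, where $M$ is a bounded complex of finite-dimensional graded bimodules. By \eqref{res}, an admissible functor $G$ preserves $D^\triangledown$, and there is a constant $c$ with
\begin{equation}\label{bound}
\ord GX\geq\ord X-c,\qquad G(D^{\leq t})\subseteq D^{\leq t+c}
\end{equation}
for all $X$ and $t$. By the first inequality, $G$ induces a $\mC((q))$-linear map $[G]$ with $[G][X]=[GX]$.

The uncoloured invariant is stated in the literature for bounded complexes. The following routine lemma lets us use it on $D^\triangledown$.

\begin{lemma}\label{extend}
Admissible functors $G$ and $G'$ which are isomorphic on $D^b$ are isomorphic on $D^\triangledown$.
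\end{lemma}

\begin{proof}
Let $\tau_m$ be the truncation to cohomological degrees $\geq-m$. For $X,Y$ in $D^\triangledown$ we have
\begin{equation}\label{lim}
\Hom(X,Y)=\varprojlim_m\Hom(X,\tau_mY)=\varprojlim_m\Hom(\tau_mX,\tau_mY).
\end{equation}
Indeed, if $P$ resolves $X$, then $\Hom^\bullet(P,Y)$ is the inverse limit of the complexes $\Hom^\bullet(P,\tau_mY)$. These have finite-dimensional terms, so the limit commutes with cohomology.

By \eqref{bound}, the map $\tau_mGX\to\tau_mG\tau_lX$ is invertible for $l\geq m+c$, and likewise for $G'$. As $\tau_lX$ is bounded, the given isomorphism yields isomorphisms $\tau_mGX\cong\tau_mG'X$. By its naturality, these are independent of $l$, compatible as $m$ varies, and natural in $X$. Now apply \eqref{lim} to them and to their inverses.
\end{proof}

\subsection{Categorification of $V_1^{\otimes n}$}
Consider the sum of the blocks of $\cO(\mathfrak{gl}_n)$ whose simple objects $L(\ba)$ have highest weights $\ba-\rho$ with $\ba\in\{0,1\}^n$. Let $A=\bigoplus_{k}A_{k,1^n}$ be its basic algebra, with the Koszul grading of \cite{BGS}; for $n=0$ take $A=\mC$. This algebra has finite global dimension, and $A_0=\bigoplus_{\ba}\mC e_{\ba}$ is spanned by orthogonal idempotents. Sending graded Verma modules to the standard basis identifies $K(A)$ with $V_1^{\otimes n}$ \cite{FKS}. Put $\cD_n=D^\triangledown(A)$.

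For $1\leq i<n$ let
\[
f_i=\sum_{(a_i,a_{i+1})\neq(1,0)}e_{\ba}.
\]
The modules over $A^i=A/Af_iA$ form the graded parabolic category $\cO$ for the $i$-th simple root. Its inclusion functor $\epsilon_i$ has as left adjoint the Zuckerman functor $Z_iM=M/Mf_iA$. We define admissible endofunctors of $\cD_n$ by
\[
U_i=\epsilon_i\,\mL Z_i=-\otimes_A^{\mL}A/Af_iA,\qquad T_i=-\otimes_A^{\mL}Af_iA .
\]
They send a complex of projectives $P$ to $P/Pf_iA$ and $Pf_iA$ respectively. Hence for $Y\in\cD_n$ there is a distinguished triangle
\begin{equation}\label{tri}
T_iY\longrightarrow Y\longrightarrow U_iY\longrightarrow T_iY[1].
\end{equation}

\subsection{Projection and inclusion functors}
For $|\bd|=n$ put
\[
f_{\bd}=\prod_{i\in I(\bd)}f_i,\qquad A_{\bd}=f_{\bd}Af_{\bd},\qquad \cD_{\bd}=D^\triangledown(A_{\bd}).
\]
So $f_{\bd}$ is the sum of the $e_{\ba}$ for which $\ba$ is weakly increasing on each group, and $A_{\bd}$ is the algebra $\bigoplus_kA_{k,\bd}$ of \cite{FSS,SS}. By \cite{BG}, its modules are graded versions of Harish-Chandra bimodules. In these terms the graded and derived Bernstein-Gelfand functors are
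\[
\hpi_{\bd}\colon\cD_n\to\cD_{\bd},\quad X\mapsto Xf_{\bd},\qquad\quad
\hio_{\bd}\colon\cD_{\bd}\to\cD_n,\quad X\mapsto X\otimes^{\mL}_{A_{\bd}}f_{\bd}A .
\]
They are written $\bigoplus_k{}_k\hpi_{\bd}$ and $\bigoplus_k\mL({}_k\hio_{\bd})$ in \cite{SS}. (A different normalisation of the graded lifts only conjugates the functors $\hPhi_{\col}$ below by equivalences.)

Both functors are admissible, $\hio_{\bd}$ is left adjoint to $\hpi_{\bd}$, and the unit $\Id\to\hpi_{\bd}\hio_{\bd}$ is invertible. Hence $\hpi_{\bd}$ kills the cone of the counit $\hio_{\bd}\hpi_{\bd}X\to X$. For $i\in I(\bd)$ we have $f_{\bd}\in Af_iA$, so that $f_{\bd}$ annihilates all $A^i$-modules and $Z_i(f_{\bd}A)=0$. Therefore
\begin{equation}\label{kill}
\hpi_{\bd}\,\epsilon_i=0\quad\text{and}\quad \mL Z_i\,\hio_{\bd}=0\qquad\text{for } i\in I(\bd).
\end{equation}

\section{Categorification of the uncoloured invariant}\label{sec:unc}
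Let $\zeta_i\colon\cD_{n-2}\to D^\triangledown(A^i)$ be the graded Enright-Shelton equivalence. As in \cite{BFK}, it is fixed for $i=1$ and carried to the other $i$ by the mutually inverse equivalences $\mL Z_{j+1}\epsilon_j\langle-1\rangle[-1]$ and $\mL Z_{j}\epsilon_{j+1}\langle-1\rangle[-1]$. The functors attached to cups, caps and crossings are
\begin{equation}\label{elem}
\hat\cup_i=\epsilon_i\zeta_i,\quad\
\hat\cap_i=\zeta_i^{-1}\mL Z_i\langle-1\rangle[-1],\quad\
\hat\Pi_i=T_i\langle-2\rangle[-1],\quad\
\hat\Omega_i=\hat\Pi_i^{-1}.
\end{equation}
Up to shifts, the last two are the derived twisting and completion functors, see \cite{KM,MOS}. All four are admissible. For $\hat\Omega_i$ this holds because it is a shift of $\mathbb{R}\Hom_A(Af_iA,-)$ and $A$ has finite global dimension. A turnback gives the functor
\begin{equation}\label{turnback}
\hat\cup_i\hat\cap_i\cong U_i\langle-1\rangle[-1].
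\end{equation}

For an oriented uncoloured diagram $S$, let $\hPhi(S)$ be the composite of the functors of its slices, shifted by $[2\gamma(S)]$. The next theorem is \cite[Theorem 7.1, Remark 7.2]{St1}, see also \cite{St2}, translated by the Koszul duality of \cite[Theorems 35 and 39]{MOS}. A direct treatment with Zuckerman functors is given in \cite{Su}.

\begin{theorem}\label{uncoloured}
If $S_1$ and $S_2$ are diagrams of the same oriented uncoloured tangle, then $\hPhi(S_1)\langle3\gamma(S_1)\rangle\cong\hPhi(S_2)\langle3\gamma(S_2)\rangle$ as functors on $D^b$. Moreover $[\hPhi(S)]=\Phi(S)$ for every $S$.
\end{theorem}

By Lemma~\ref{extend}, the isomorphism holds on $D^\triangledown$ as well.

\begin{remark}
The homological shift $[2\gamma]$ is not displayed in \cite{SS}. It has to be read as part of the functor of an oriented diagram already in the uncoloured case, because the curl $\hat\cap_1\hat\Pi_2\hat\cup_1$ is $\Id\langle-3\rangle[-2]$. Being even, it is invisible in the Grothendieck group, and its value plays no role below.
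\end{remark}

\section{Erasing projectors}\label{sec:erase}

\subsection{A criterion}
Fix $\bc$ with $|\bc|=n$. A \emph{$\bc$-word} is a composite $W=U_{i_1}\cdots U_{i_l}$ with $l\geq1$ and all $i_j\in I(\bc)$. Let $T_{\bc}$ be the composite of the $T_i$ for $i\in I(\bc)$, each taken once, in any order.

\begin{lemma}\label{raise}
If $Y\in\cD_n$ and $\hpi_{\bc}Y=0$, then $\ord T_{\bc}^kY\geq\ord Y+k$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Let $X\in\cD_n$ have order at least $r$. By \eqref{res} it has a projective resolution $P$ in internal degrees $\geq r$. Then $T_iX=Pf_iA$ also lies in degrees $\geq r$. Its part of degree $r$ is $P_rf_iA_0=P_rf_i$, since $A_0$ is commutative. So $H^*(T_iX)_r\cong H^*(X)_rf_i$ as $A_0$-modules.

We may assume $Y\neq0$. Take $r=\ord Y$ and apply this to the factors of $T_{\bc}$ in turn. We get $\ord T_{\bc}Y\geq r$ and
\[
H^*(T_{\bc}Y)_r\cong H^*(Y)_rf_{\bc}=H^*(\hpi_{\bc}Y)_r=0 .
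\]
This is the case $k=1$. By \eqref{tri} and \eqref{kill} we have $\hpi_{\bc}T_{\bc}Y\cong\hpi_{\bc}Y=0$, so we can iterate.
\end{proof}

\begin{prop}\label{erase}
Let $G$ be an admissible functor on $\cD_n$ and let $X\in\cD_n$. If $GWX=0$ for every $\bc$-word $W$, then the counit induces an isomorphism $G\,\hio_{\bc}\hpi_{\bc}X\to GX$.
\end{prop}

\begin{proof}
Let $N$ be the cone of $\hio_{\bc}\hpi_{\bc}X\to X$. Then $\hpi_{\bc}N=0$, and we must show that $GN=0$. The objects $Y$ with $GWY=0$ for all $\bc$-words $W$ form a triangulated subcategory $\mathcal N$. It contains $X$ by assumption and $\hio_{\bc}\hpi_{\bc}X$ by \eqref{kill}, so it contains $N$.

Let $Y\in\mathcal N$ and $i\in I(\bc)$. Then $U_iY\in\mathcal N$ and $GU_iY=0$. By \eqref{tri}, it follows that $T_iY\in\mathcal N$ and $GT_iY\cong GY$. Hence $GN\cong GT_{\bc}^kN$ for all $k$. Lemma~\ref{raise} and \eqref{bound} now give $\ord GN\geq\ord N+k-c$ for all $k$, and so $GN=0$.
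\end{proof}

\subsection{Diagrams without closed components}
For an oriented coloured diagram $D$ from $\bd$ to $\be$, put
\[
\Psi(D)=\hpi_{\be}\,\hPhi(\cab(D))\,\hio_{\bd}\colon\ \cD_{\bd}\longrightarrow\cD_{\be}.
\]

\begin{theorem}\label{compose}
If $D=D''\circ D'$ has no closed component, then $\Psi(D'')\Psi(D')\cong\Psi(D)$.
\end{theorem}

\begin{proof}
Let $D'$ go from $\bd$ to $\bc$ and $D''$ from $\bc$ to $\be$. Put
\[
F=\hPhi(\cab(D'))\,\hio_{\bd},\qquad G=\hpi_{\be}\,\hPhi(\cab(D'')).
\]
The counit gives a natural transformation from $\Psi(D'')\Psi(D')=G\,\hio_{\bc}\hpi_{\bc}F$ to $\Psi(D)=GF$. By Proposition~\ref{erase} it is an isomorphism, provided that $GWF=0$ for every $\bc$-word $W$.

Let $S$ be the uncoloured diagram obtained by inserting the turnbacks of $W$ between $\cab(D')$ and $\cab(D'')$, with any orientation. By \eqref{turnback}, $GWF$ is a shift of $\hpi_{\be}\hPhi(S)\hio_{\bd}$.

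Thicken the components of $D$ along the framing to disjoint bands in $\mathbb{R}^2\times[0,1]$, so that the strands of the cable run lengthwise in the bands. Since $W$ is a $\bc$-word, each inserted turnback involves two neighbouring strands of one band, and we draw it inside this band. Choose a band which contains a turnback. As $D$ has no closed component, this band has an end on the boundary. Walk along the band from that end to the first inserted turnback. Its two strands have run side by side up to this point, and here they are joined. They thus form a component of $S$ whose endpoints $j,j+1$ lie in one group. This component cuts off from the band a disc which meets no other component of $S$.

Shrink the component along this disc. If its endpoints are at the top, we see that $S$ is isotopic to a diagram $\cup_j\circ S'$ with $j\in I(\be)$. If they are at the bottom, $S$ is isotopic to a diagram $S'\circ\cap_j$ with $j\in I(\bd)$. By Theorem~\ref{uncoloured}, $\hPhi(S)$ is a shift of $\hat\cup_j\hPhi(S')$ or of $\hPhi(S')\hat\cap_j$ respectively. By \eqref{kill} and \eqref{elem} we have $\hpi_{\be}\hat\cup_j=0$ in the first case and $\hat\cap_j\hio_{\bd}=0$ in the second. Hence $GWF=0$.
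\end{proof}

\section{Categorification of the coloured invariant}\label{sec:main}
The functor which \cite{SS} attaches to a coloured diagram $D=E_s\circ\dots\circ E_1$ with slices $E_j$ is, in our notation,
\[
\hPhi_{\col}(D)=\Psi(E_s)\cdots\Psi(E_1).
\]

\subsection{Grothendieck groups}
The next statement is contained in \cite[Theorems 45 and 46]{FSS}. Lemma~\ref{raise} gives a quick proof.

\begin{prop}\label{K}
There is a unique identification $K(A_{\bd})\cong V_{\bd}$ under which $[\hio_{\bd}]=\iota_{\bd}$ and $[\hpi_{\bd}]=\pi_{\bd}$.
\end{prop}

\begin{proof}
By \eqref{turnback} and Theorem~\ref{uncoloured} we have $[U_i]=-qC_i$. So \eqref{JW} and \eqref{tri} give $p_{\bd}[T_{\bd}]=p_{\bd}$. Let $X\in\cD_{|\bd|}$, and let $N$ be the cone of $\hio_{\bd}\hpi_{\bd}X\to X$. Then $p_{\bd}[N]=p_{\bd}[T_{\bd}^kN]$ for all $k$, and $[T_{\bd}^kN]$ tends to zero $q$-adically by Lemma~\ref{raise}. Thus $p_{\bd}[N]=0$, and
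\[
p_{\bd}[X]=p_{\bd}[\hio_{\bd}\hpi_{\bd}X]=[\hio_{\bd}\hpi_{\bd}X],
\]
where the last equality follows from \eqref{JW} and \eqref{kill}. So $[\hio_{\bd}][\hpi_{\bd}]=p_{\bd}$, and also $[\hpi_{\bd}][\hio_{\bd}]=1$. The pairs $([\hio_{\bd}],[\hpi_{\bd}])$ and $(\iota_{\bd},\pi_{\bd})$ therefore split the same idempotent, and a splitting is unique up to unique isomorphism.
\end{proof}

By uniqueness, this is the identification used in \cite{SS}. It is $\Uq$-linear, because the action on $K(A_{\bd})$ is the restriction along $[\hio_{\bd}]$ of the action on $K(A)$.

\subsection{Main theorem}
\begin{proof}[Proof of Theorem~\ref{main}]
If $D$ has no closed component, then neither has any run of its slices. Induction on the number of slices and Theorem~\ref{compose} give $\hPhi_{\col}(D)\cong\Psi(D)$, which is \eqref{cabling}. For the empty run this is the isomorphism $\Id\cong\hpi_{\bd}\hio_{\bd}$.

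We may assume that $D_1$ and $D_2$ differ by one of the moves in Section~\ref{sec:tangles}. Then $D_\nu=D''\circ R_\nu\circ D'$ for $\nu=1,2$, where $R_1$ and $R_2$ are diagrams of the same oriented framed coloured tangle without closed components. Their cables are isotopic. By \eqref{cabling} and Theorem~\ref{uncoloured},
\begin{align*}
\hPhi_{\col}(R_1)\langle3\gamma(\cab(R_1))\rangle
&\cong\Psi(R_1)\langle3\gamma(\cab(R_1))\rangle\\
&\cong\Psi(R_2)\langle3\gamma(\cab(R_2))\rangle
\cong\hPhi_{\col}(R_2)\langle3\gamma(\cab(R_2))\rangle .
\end{align*}
Compose with $\hPhi_{\col}(D')$ and $\hPhi_{\col}(D'')$. Since $\gamma$ is additive and all functors commute with shifts, the first assertion follows.

For a slice $E$, Theorem~\ref{uncoloured} and Proposition~\ref{K} give $[\Psi(E)]=\Phi_{\col}(E)$. Hence for every diagram $D$ the functor $\hPhi_{\col}(D)\langle3\gamma(\cab(D))\rangle$ induces the intertwiner \eqref{RT}.
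\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Two strands}
Let $\bc=(2)$. The only simple module killed by $\hpi_{\bc}$ is, up to shift, $L=L(1,0)$. Its projective resolution is
\[
0\to P(1,0)\langle2\rangle\to P(0,1)\langle1\rangle\to P(1,0).
\]
The functor $Z_1$ kills the middle term, so $U_1L\cong L\oplus L\langle2\rangle[2]$ and $T_1L\cong L\langle2\rangle[1]$. Thus $T_{\bc}^kL\cong L\langle2k\rangle[k]$ moves to ever higher internal degrees, as in Lemma~\ref{raise}.

\subsection{The unknot coloured by $V_2$}
Let $D$ be a cup followed by a cap, both of colour $2$. Then $\hPhi_{\col}(D)$ induces multiplication by $q^2+1+q^{-2}$, whereas $\Psi(D)$ induces multiplication by $(q+q^{-1})^2$. So \eqref{cabling} fails for closed components. Theorem~\ref{main} holds for links nevertheless, because its proof applies \eqref{cabling} only to the slices which take part in a move.

\end{document}
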